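\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{computation}[theorem]{Computation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\rb}{\overline{\rho}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}

\title{A shorter route to Fermat's Last Theorem\\ over some real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
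We simplify the proof of Michaud-Jacobs's theorem that $x^n+y^n=z^n$ has no non-trivial solutions with $n\ge4$ over $33$ real quadratic fields. Most of the original proof concerns the irreducibility of the mod-$p$ representation of the Frey curve. We replace all of that part by two short arguments that need no computer. For five of the fields we also eliminate the Hilbert newforms by hand. For the other $28$, the last step still uses the original machine computation of Hecke eigenvalues.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Wiles, the equation
\[ x^n+y^n=z^n \]
has been solved over a growing list of number fields. A solution is called \emph{non-trivial} if $xyz\ne0$. Jarvis and Meekin \cite{JM} excluded such solutions over $\Q(\sqrt2)$ for $n\ge4$. Freitas and Siksek \cite{FS} did so over $\Q(\sqrt d)$ for $d=79$ and for squarefree $3\le d\le23$ other than $5$ and $17$. Sufficiently large prime exponents can now be handled over almost all real quadratic fields \cite{FS2,FK}. Our subject is the main theorem of \cite{MJ}, which covers every exponent $n\ge4$.

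\begin{main}[Michaud-Jacobs]\label{T1}
Let $d$ belong to the set
\begin{align*}
\mathcal D=\{&26,29,30,31,35,37,38,42,43,46,47,51,53,58,59,61,62,\\
&65,66,67,69,71,73,74,77,79,82,83,85,87,91,93,94\}.
\end{align*}
For $n\ge4$, every solution of $x^n+y^n=z^n$ in $\Q(\sqrt d)$ is trivial.
\end{main}

The proof in \cite{MJ}, which is the only one we know of, has two parts. The first and much longer part shows that the Frey curve has no $p$-isogeny. It uses ray class groups, torsion bounds over fields of higher degree, classifications of quadratic points on $X_0(N)$, formal immersions, symmetric Chabauty, twists of modular curves, modular parametrisations and a Mordell--Weil sieve. We replace it entirely. The only deep fact about $X_0(p)$ that we need is Mazur's theorem that $J_0(p)$ has a quotient of rank zero.

The second part is a finite machine check of Hecke eigenvalues. \emph{We have not removed this check in general, and we have not rerun it.} It is stated as Computation~\ref{comp}, and it is our only input from \cite{MJ}. Our proof of Theorem~\ref{T1} therefore depends on \cite{MJ} at this one point for $28$ of the fields. The remaining five are covered by the next statement, whose proof uses neither \cite{MJ} nor any machine calculation.

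\begin{main}\label{T2}
Theorem~\ref{T1} holds for $d=26,30,35,38,42$.
\end{main}

For example, when $d=30$ the proof in \cite{MJ} works in a space of newforms of dimension $2720$. We show that no newform has the required local behaviour.

The main simplification comes from the following criterion, which is uniform in the field.

\begin{main}\label{T3}
Let $p\ge17$ be prime, let $K$ be any quadratic field, and let $E/K$ be an elliptic curve with a $K$-rational point of order $2$. Suppose that
\[ v_\fq(j(E))\le-6v_\fq(2)\quad\text{and}\quad p\nmid v_\fq(j(E))\qquad\text{for every }\fq\mid2. \]
Then $\rb_{E,p}$ is irreducible.
\end{main}

The method descends from Mazur \cite{Maz2} and Kamienny \cite{Kam}. The closest results are those of \cite{NT,MJ,MJ2,Tur}. They use Kamienny's criterion, which asks for two cusp forms that are independent modulo a prime of multiplicative reduction. We use a single form $f$, at the prime $2$, and evaluate it on two $2$-isogenous curves. This amounts to using the oldforms $f(q)$ and $f(q^2)$ on $X_0(2p)$. A formal immersion on that curve is checked by machine in \cite{MJ} for $p=37$.

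Section~2 introduces the Frey curve. Section~3 proves Theorem~\ref{T3}, and Section~4 treats the one case to which it does not apply. In Section~5 we determine the levels and deduce Theorem~\ref{T1}. Section~6 proves Theorem~\ref{T2}; it can be skipped by a reader who accepts Computation~\ref{comp}.

\section{The Frey Curve}

Let $K=\Q(\sqrt d)$ with $d\in\mathcal D$. Write $\OO$ for its ring of integers, $\alpha\mapsto\alpha'$ for conjugation, $N$ for the norm, and $\fp$ for the product of the primes above $2$. Quadratic characters and quadratic twists are allowed to be trivial.

Every $n\ge4$ is divisible by $4$, $6$, $9$ or a prime $p\ge5$. No real quadratic field has a non-trivial solution for $n=4,6,9$ (Aigner), $n=5,7,11$ (Gross and Rohrlich) or $n=13$ (Tzermias); see \cite[\S1]{FS}. So we suppose that
\[ a^p+b^p+c^p=0,\qquad a,b,c\in K^\times,\qquad p\ge17\text{ prime}, \]
and consider the curve
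\[ E:Y^2=X(X-a^p)(X+b^p),\qquad \Delta=16(abc)^{2p},\qquad j=\frac{2^8(a^{2p}-b^pc^p)^3}{(abc)^{2p}}. \]
Scaling $(a,b,c)$ by $\xi$ twists $E$ by $\xi$, and permuting it twists $E$ by $\pm1$. We call the solution \emph{exceptional} if $2$ is inert and $a,b,c$ have the same valuation at $2$.

\begin{lemma}\label{red}
\textup{(i)} If $\fq$ is odd, then a quadratic twist of $E/K_\fq$ is semistable, and its minimal discriminant has valuation divisible by $p$.

\textup{(ii)} If the solution is not exceptional and $\fq\mid2$, then $v_\fq(j)\le-9v_\fq(2)$ and $p\nmid v_\fq(j)$.
\end{lemma}

\begin{proof}
Scale so that the least valuation of $a,b,c$ at $\fq$ is zero. Then at most one of them is a non-unit, and if there is one, $a^{2p}-b^pc^p$ is a unit. This gives (i). In (ii) there is a non-unit, since three units cannot sum to zero when the residue field is $\F_2$. Hence $v_\fq(j)=8v_\fq(2)-2pk$ with $k\ge1$, and $v_\fq(2)\le2$.
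\end{proof}

Let $\fq\nmid2p$. The $p$-torsion of a semistable twist of $E/K_\fq$ is unramified. Since all the $2$-torsion is rational, the trace of Frobenius is congruent modulo $p$ to an element of
\[ \mathcal A_\fq=\{\pm(N\fq+1)\}\cup\{t\in\Z: t^2\le4N\fq,\ t\equiv N\fq+1\ (\mathrm{mod}\ 4)\}. \]
This set is $\{0,\pm4\}$ if $N\fq=3$, and $\{\pm2,\pm6,\pm10\}$ if $N\fq=9$.

Let $\mathcal N_p$ be the conductor of $E$ with every multiplicative prime $\fq$ satisfying $p\mid v_\fq(j)$ removed. The curve $E$ is modular \cite{FLS}, so the theorems of Fujiwara, Jarvis and Rajaei apply in the following form.

\begin{theorem}[Level-lowering, {\cite[\S2]{FS}}]\label{LL}
Suppose that $\rb_{E,p}$ is irreducible and $\mathcal N_p$ is coprime to $p$. Then $\rb_{E,p}\sim\rb_{\ff,\varpi}$ for a Hilbert newform $\ff$ of parallel weight $2$ and level $\mathcal N_p$, and a prime $\varpi\mid p$ of its coefficient field.
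\end{theorem}

The central character of $\ff$ is trivial, since it is unramified and congruent to $1$ modulo $\varpi$, and the class number of $K$ is at most $4$. All Hilbert newforms below have parallel weight $2$ and trivial character.

\section{Irreducibility I: Tate Parameters}

By Lemma~\ref{red}(ii), Theorem~\ref{T3} gives irreducibility for every non-exceptional solution.

\begin{proof}[Proof of Theorem~\ref{T3}]
For $0\ne q\in\overline\Q_2$ with $|q|<1$, let $P(q)$ be the point $(\mathbb G_m/q^\Z,\mu_p)$ of $X_0(p)$. Let $\sigma_1,\sigma_2$ be the two embeddings of $K$ in $\overline\Q_2$. Divisibility and congruences refer to $\overline\Z_2$.

\medskip\noindent
\emph{Claim. If $x\in X_0(p)(K)$ and $\sigma_i(x)=P(q_i)$ with $8\mid q_i$ for $i=1,2$, then $q_2/q_1\equiv-1\pmod4$.}
\medskip

As $p\ge17$, the Jacobian $J_0(p)$ has a non-zero Hecke-equivariant quotient $J$ with $J(\Q)$ finite, namely the Eisenstein quotient \cite[Theorem~4]{Maz1}. Let $\iota:X_0(p)\to J$ be the natural map with $\iota(\infty)=0$. The differentials of $J$ form a Hecke-stable space of cusp forms. So one of them, $\omega$, pulls back to a normalised eigenform $\sum a_nq^n\,dq/q$, with $a_1=1$ and $a_n\in\overline\Z_2$.

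Let $\log_\omega:J(\overline\Q_2)\to\overline\Q_2$ be the logarithm attached to $\omega$. It is a homomorphism, so it kills torsion. Both $X_0(p)$ and $J$ have good reduction at $2$, and $\iota$ maps the residue disc of $\infty$, with parameter $q$, into the formal group of $J$. Therefore
\[ \log_\omega\iota(P(q))=\sum_{n\ge1}\frac{a_n}{n}q^n\ \in\ q\,(1+4\overline\Z_2)\qquad\text{if }8\mid q. \]
The point $\iota(\sigma_1x)+\iota(\sigma_2x)$ lies in $J(\Q)$, so it is torsion. The values of the series at $q_1$ and $q_2$ thus sum to zero, and the claim follows.

Now suppose that $E$ has a $K$-rational subgroup $C$ of order $p$. Over the completion $K_i$ defined by $\sigma_i$, the curve $E$ is a quadratic twist of a Tate curve. Its parameter $q_i\in K_i$ is divisible by $2^6$ and has valuation prime to $p$. Any subgroup of order $p$ other than $\mu_p$ is generated by a $p$th root of $q_i$, and is Galois-stable only if that root lies in $K_i$. The valuation forbids this. Hence $\sigma_i(E,C)=P(q_i)$.

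Take the quotient of $(E,C)$ by the rational point of order $2$. A $2$-isogeny from a Tate curve is induced by $z\mapsto z^2$ or by $z\mapsto z$, and both maps preserve $\mu_p$. So the quotient is a $K$-point whose images are $P(\tilde q_i)$, where $\tilde q_i=q_i^2$ or $\tilde q_i^{\,2}=q_i$. In either case $8\mid\tilde q_i$. By the claim,
\[ r=q_2/q_1\equiv-1\quad\text{and}\quad\tilde r=\tilde q_2/\tilde q_1\equiv-1\pmod4. \]
Both ratios are units, so the same alternative holds for $i=1$ and $i=2$. Then $\tilde r=r^2$ or $r=\tilde r^2$, which gives $-1\equiv1\pmod4$, a contradiction.
\end{proof}

\section{Irreducibility II: Exceptional Solutions}

Exceptional solutions can occur only for the eight $d\in\mathcal D$ with $d\equiv5\pmod8$. Here we apply reciprocity to a unit, as in \cite{Kra} and \cite{FS}. Working with the ratio of the two isogeny characters, and with its exact order on inertia at $2$, leaves a single pair $(d,p)$ to examine.

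\begin{proposition}\label{exc}
If the solution is exceptional, then $\rb_{E,p}$ is irreducible.
\end{proposition}

\begin{proof}
Suppose not. Let $\theta_1,\theta_2:G_K\to\F_p^\times$ be the diagonal characters, whose product is the cyclotomic character $\chi_p$. Their ratio $\psi=\theta_1/\theta_2$ is unchanged by twisting. It is non-trivial at both real places, and unramified at the primes not dividing $2p$ by Lemma~\ref{red}(i). Write $\psi_v$ for its local components as an id\`ele class character.

\emph{The prime $2$.} Scale so that $a,b,c$ are units at $2$. The reduction is potentially good, so the image $\Phi$ of inertia embeds in $\mathrm{SL}_2(\F_3)$, and $3\mid\#\Phi$ because $v_2(\Delta)=4$ \cite[\S5.6]{Ser}. The group $\Phi$ has determinant $1$ and order prime to $p$, so $\theta_1$ is injective on it. Thus $\Phi$ is cyclic of order $3$ or $6$, and $\psi=\theta_1^2$ has order $3$ on inertia. On units, $\psi_2$ is therefore a faithful character of $(\OO/2)^\times=\F_4^\times$.

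\emph{The primes above $p$.} Pass to a semistable twist. If it is ordinary or multiplicative, then $\psi=\chi_p^{\pm1}$ on inertia. If it is supersingular, then $p$ ramifies in $K$, since otherwise inertia acts irreducibly \cite[Proposition~12]{Ser}. In that case $\theta_1=\nu^k$ on inertia with $0\le k\le2$, where $\nu$ is the fundamental character of level one and $\nu^2=\chi_p$ \cite[Corollaire~3.4.4]{Ray}. So $\psi=\chi_p^{k-1}$ on inertia. It follows that, on elements prime to $p$, the product $\Psi=\prod_{v\mid p}\psi_v$ is one of
\[ \text{(a) } N(\alpha)^{\pm1},\qquad \text{(b) } 1,\qquad \text{(c) } \alpha/\alpha'\bmod\mathfrak P,\ \text{ where }p\OO=\mathfrak P\mathfrak P'. \]
For such $\alpha$, reciprocity reads
\begin{equation}\label{rec}
\operatorname{sgn}N(\alpha)\cdot\psi_2(\alpha)\,\Psi(\alpha)\prod_{\fq\nmid2p}\psi(\mathrm{Frob}_\fq)^{v_\fq(\alpha)}=1.
\end{equation}

In case (a), take $\alpha=2$. Then $\psi(g)=4^{\pm1}$ for some Frobenius element $g$ at $2$. Its characteristic polynomial is $X^2-tX+4$ with $t\in\Z$ and $|t|\le4$ \cite[Theorem~3]{ST}. But $t^2\equiv4(\psi(g)+2+\psi(g)^{-1})\equiv25$, so $p\mid t\pm5$. This is impossible.

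For the other cases we use the units $\varepsilon=(T+U\sqrt d)/2$ below. The last row is $M=\Tr(\varepsilon^2)+1$ if $T$ is odd, and $M=\Tr(\varepsilon^2)-2$ if $T$ is even.
\[
\begin{array}{c|cccccccc}
d&29&37&53&61&69&77&85&93\\\hline
T,U&5,1&12,2&7,1&39,5&25,3&9,1&9,1&29,3\\
N(\varepsilon)&-1&-1&-1&-1&1&1&-1&1\\
M&28&144&52&12\cdot127&624&80&84&840
\end{array}
\]
The value $\psi_2(\varepsilon)$ has order $3$ if $T$ is odd, and is $1$ if $T$ is even.

In case (b), equation \eqref{rec} gives $N(\varepsilon)\psi_2(\varepsilon)=1$. So $N(\varepsilon)=1$ and $T$ is even, which never happens in the table.

In case (c), it gives $\varepsilon^2\equiv\psi_2(\varepsilon)^{-1}\pmod{\mathfrak P}$. Since $\Tr(\varepsilon^2)=\varepsilon^2+\varepsilon^{-2}$, we get $p\mid M$. Hence $(d,p)=(61,127)$. Take $\alpha=(7+\sqrt{61})/2$, of norm $-3$, and put $z=\psi(\mathrm{Frob}_{(\alpha)})$. As $\sqrt{61}\equiv\pm51$, we have $-\alpha/\alpha'\equiv(29/22)^{\pm1}\equiv(-16)^{\pm1}$. Cubing \eqref{rec} gives $z^3=(-32)^{\pm1}$, that is, $z^3\in\{-32,-4\}$. On the other hand $\mathcal A_{(\alpha)}=\{0,\pm4\}$, so $z\in\{-1,3^{\pm1}\}$ and $z^3\in\{-1,27,80\}$. These sets are disjoint in $\F_{127}$.
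\end{proof}

\section{Twists and Hilbert Newforms}

\subsection{Determining the Level}

Let $V\subset K^\times/K^{\times2}$ consist of the classes of totally positive $u$ for which $(u)$ is the square of an ideal. For such $u$ we have $Nu=n^2$ with $n\in\Q_{>0}$, and $(u+n)^2=u(\Tr u+2n)$. So each class has a positive rational representative. Hence $V$ is generated by the rational primes that ramify in $K$, with the single relation that $d$ is a square.

Write $\widehat K$ for the finite ad\`eles and $\widehat\OO$ for the integral ones. Each $u\in V$ can be written as $\hat u z^2$ with $\hat u\in\widehat\OO^\times$ and $z\in\widehat K^\times$. Define the \emph{type} of a quadratic character $\chi$ of $\widehat\OO^\times$ to be the character $u\mapsto\chi(\hat u)$ of $V$. Quadratic id\`ele class characters are the characters of $\widehat K^\times/K_+^\times\widehat K^{\times2}$, where $K_+^\times$ denotes the totally positive elements. The kernel of the map from $\widehat\OO^\times$ to this group consists of the elements $\hat u$. Therefore \emph{$\chi$ extends to a quadratic id\`ele class character if and only if its type is trivial}.

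Suppose the solution is not exceptional. At each prime some quadratic character twists $E$ into a semistable curve, and its restriction to the units is unique. Let $\chi_E$ be the product of these restrictions. A ramified quadratic twist of a semistable curve has twice the conductor exponent of the twisting character. So Lemma~\ref{red} gives
\begin{equation}\label{level}
\mathcal N_p=\operatorname{lcm}\bigl(\fp,\operatorname{cond}(\chi_E)^2\bigr).
\end{equation}
By twisting $E$ we may replace $\chi_E$ by any character of the same type.

\begin{lemma}\label{levels}
Let $e$ and $\fm$ be as in the appendix. After a quadratic twist of $E$,
\[ \mathcal N_p\in\mathcal L_d:=\{\fp,\ \fp^e,\ \fp\fm^2,\ \fp^e\fm^2\}. \]
\end{lemma}

\begin{proof}
Suppose first that the solution is not exceptional. We define the characters $\eta$ and $\lambda$ for those $d$ where the appendix lists them.

If $d\equiv3\pmod4$, let $\eta$ be the non-trivial character of $(\OO/2)^\times$. Its type is $1$ on odd integers. It is $-1$ at $2$, because $(1+\sqrt d)^2/2\equiv\sqrt d\not\equiv1\pmod2$.

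For the other $d$ listed with $\eta$, the element $-1$ is a square modulo $4\fp^{-1}$ but not modulo $4$. So there is a quadratic character $\eta$ of conductor $4\OO$ with $\eta(-1)=-1$. Its type is $(-1)^{(u-1)/2}$ on odd integers $u$, and each of these $d$ has a prime factor congruent to $3$ modulo $4$.

In both cases $\eta$ has non-trivial type and $\operatorname{cond}(\eta)^2=\fp^e$. Let $\lambda$ be the Legendre symbol modulo $\fm$. The appendix gives $u_0\in V$ at which the type of $\lambda$ is $-1$; to check this when $\fm\mid u_0$, use the representative $d/u_0$. As $u_0\equiv1\pmod4$, the type of $\eta$ is $1$ there. The listed characters thus have independent types, and their number is $\dim V$. Their products therefore realise every type, and \eqref{level} gives the result.

Now suppose the solution is exceptional. The class number is $1$, except for $d=85$, where it is $2$ and $\fm$ is not principal. So we may scale $(a,b,c)$ to have greatest common divisor $\OO$ or $\fm$. The odd part of $\mathcal N_p$ is then $\OO$ or $\fm^2$. When $2$ is inert and $2\nmid abc$, Tate's algorithm gives conductor exponent $4$ at $2$ after a suitable permutation of $(a,b,c)$ \cite[Lemma~4.1]{FS}. For these fields $e=4$.
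\end{proof}

\subsection{Eliminating the Newforms}

We quote the following fact about finitely many newforms. It is the outcome of the \texttt{Magma} calculation described in \cite[\S5.2]{MJ}. The sets $\mathcal L_d$ are exactly the levels tabulated in that paper, up to conjugating $\fm$.

\begin{computation}[Michaud-Jacobs]\label{comp}
Let $d\in\mathcal D$, let $\ff$ be a newform of level $\mathcal N\in\mathcal L_d$, and let $\varpi$ lie above a prime $p\ge17$. Then there is a prime $\fq\nmid p\mathcal N$ such that $a_\fq(\ff)$ is not congruent modulo $\varpi$ to any element of $\mathcal A_\fq$.
\end{computation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Twist $E$ as in Lemma~\ref{levels}. Then $\mathcal N_p$ is coprime to $p$, and $\rb_{E,p}$ is irreducible by Theorem~\ref{T3} and Proposition~\ref{exc}. Theorem~\ref{LL} gives a newform $\ff$ with level in $\mathcal L_d$ such that, for every $\fq\nmid p\mathcal N_p$, the eigenvalue $a_\fq(\ff)$ is congruent to an element of $\mathcal A_\fq$. This contradicts Computation~\ref{comp}.
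\end{proof}

\section{A Trace Formula for Five Fields}

Now let $d\in\{26,30,35,38,42\}$. Then $2\OO=\fp^2$, and no solution is exceptional. Consider the newforms that are, locally, a quadratic twist of the Steinberg representation at $\fp$ and a quadratic twist of an unramified representation at every other prime. Let $\mathcal F$ be the set of these forms modulo global quadratic twists.

For $\ff\in\mathcal F$ and an odd ideal $\fn$, let $a_\fn(\ff)$ be the eigenvalue of $T_\fn$ on the unramified local twists. It is defined up to sign, and without ambiguity if $\fn$ is a square. Forms with prescribed local behaviour are counted in \cite{Wei}, and are used in the modular method in \cite{BCDF,FK}. The auxiliary prime in the next proof is a device of Diamond and Taylor \cite{DT}.

\begin{lemma}\label{inF}
There are $\ff\in\mathcal F$ and $\varpi\mid p$ such that, for $\fq\mid3$, the eigenvalue $a_\fq(\ff)$ is congruent modulo $\varpi$ to an element of $\mathcal A_\fq$.
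\end{lemma}

\begin{proof}
The image of $\rb_{E,p}$ is irreducible, and inertia at $\fp$ supplies an element of order $p$. So the image contains the perfect group $\mathrm{SL}_2(\F_p)$ \cite[Proposition~15]{Ser}.

Choose $g\in G_K$ acting on the $\sqrt u$, for $u\in V$, through the type of $\chi_E$. Multiplying $g$ by a square, we arrange that $\chi_p(g)\ne\pm1$; this is possible because $\chi_p(G_K)$ contains at least $(p-1)/4\ge4$ squares of its elements. Multiplying by an element of the commutator subgroup, we also arrange that $\rb_{E,p}(g)$ has trace zero. By Chebotarev's theorem, some prime $\fr\nmid6p$ of good reduction has a Frobenius element with these three properties.

The Legendre symbol modulo $\fr$ has the same type as $\chi_E$. So after a twist $\mathcal N_p=\fp\fr^2$. Let $\ff$ be given by Theorem~\ref{LL}. It remains only to examine $\ff$ at $\fr$.

Undoing the twist, we obtain a $\varpi$-adic representation at $\fr$ whose reduction is unramified, with Frobenius eigenvalues in the ratio $-1$. It is tame, and the eigenvalues of inertia are $p$-power roots of unity permuted by $x\mapsto x^{N\fr}$. They equal $1$, since $p\nmid N\fr^2-1$. Non-trivial unipotent inertia would make the Frobenius ratio $N\fr^{\pm1}\not\equiv-1$. So the representation is unramified, and local--global compatibility \cite{Car} gives $\ff\in\mathcal F$.
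\end{proof}

For a totally imaginary quadratic extension $L/K$ with character $\kappa$, and an odd ideal $\fb$, put
\[ H(L)=(1-\kappa(\fp))\,L(0,\kappa),\qquad w_L(\fb)=\sum_{\mathfrak g\mid\fb}N\mathfrak g\prod_{\fq\mid\mathfrak g}\Bigl(1-\frac{\kappa(\fq)}{N\fq}\Bigr). \]
The following is Eichler's trace formula, averaged over the types.

\begin{proposition}\label{trace}
Let $m\in\{1,3\}$, let $\fa$ be an odd integral ideal, and put $\fn=m\fa^2$. Then
\[ \sum_{\ff\in\mathcal F}\pm a_\fn(\ff)=\sum_{\mathfrak g\mid\fn}N\mathfrak g+\frac{\delta_{m,1}}2\zeta_K(-1)-\frac14\sum_{\tau}H(L_\tau)\,w_{L_\tau}(\fb_\tau), \]
with all signs $+$ if $m=1$. Here $\tau$ runs over the elements of $\fa^{-1}$ with $4m-\tau^2$ totally positive, $L_\tau=K(\sqrt{\tau^2-4m})$, and $\fb_\tau^2$ is the odd part of $(\tau^2-4m)\fa^2/\operatorname{disc}(L_\tau/K)$.
\end{proposition}

\begin{proof}
Let $B/K$ be the totally definite quaternion algebra that is split at every finite prime, and let $G$ be its multiplicative group modulo the centre. Give each $\mathrm{PGL}_2(\OO_\fq)$ volume $1$. Define $\varphi=\prod\varphi_\fq$ on $G(\widehat K)$ as follows. For odd $\fq$, let $\varphi_\fq$ be the indicator function of the image of the integral matrices with $v_\fq(\det)=v_\fq(\fn)$. Let $\varphi_\fp=3\cdot1_I-2\cdot1_{\mathrm{PGL}_2(\OO_\fp)}$, where $I$ is the Iwahori subgroup, of index $3$.

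The trace of $\varphi_\fp$ on an irreducible representation $\pi$ is $\dim\pi^I-2\dim\pi^{\mathrm{PGL}_2(\OO_\fp)}$. This is $1$ on unramified twists of Steinberg, $-1$ on unramified characters, and $0$ otherwise.

Choose one quadratic character $\chi$ of $\widehat K^\times$ for each of the $\#V$ types, taking $\chi=1$ for the trivial type. All types occur, since a global non-square is a local non-square somewhere. We compute the trace of
\[ g\longmapsto\varphi(g)\cdot\frac1{\#V}\sum_\chi\chi(m\nrd g) \]
on the functions on the compact space $G(K)\backslash G(\widehat K)$ in two ways.

By the Jacquet--Langlands correspondence, each newform and each quadratic id\`ele class character occurs once in this space, and nothing else occurs. A twist class contributes for at most one $\chi$. It does so through $\#V$ of its members, because by genus theory $\#V$ quadratic characters are unramified at all finite primes. These members are distinct, as a form with a Steinberg component has no self-twist. They contribute equally, as $\fn$ is a square in the narrow class group. So the trace is
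\[ \sum_{\ff\in\mathcal F}\pm a_\fn(\ff)-\sum_{\mathfrak g\mid\fn}N\mathfrak g, \]
where the signs are the values $\chi(m)$ and the second sum comes from the characters.

Now sum over conjugacy classes $\gamma$. The support of $\varphi$ forces $m\nrd\gamma\in V$, and the average over $\chi$ retains just those $\gamma$ that can be scaled to have norm $m$. The identity contributes $\delta_{m,1}$ times the total volume, which is $\frac12\zeta_K(-1)$ by Eichler's mass formula \cite[Chapter~V]{Vig}.

Any other $\gamma$ is determined by its trace $\tau\in\fa^{-1}$, up to sign. If $\tau=0$, the group $L_\tau^\times/K^\times$ has index $2$ in the centraliser. So every $\tau$ has weight $\frac12$. With $L=L_\tau$, the class number formula gives
\[ \operatorname{vol}(L^\times\widehat K^\times\backslash\widehat L^\times)=\frac{h_L}{h_K[\OO_L^\times:\OO^\times]}=\frac12L(0,\kappa). \]
At an odd prime, the orbital integral is the sum of the unit indices $[\OO_{L,\fq}^\times:R^\times]$ over the local orders $R$ containing $\fa\gamma$. The product of these sums is $w_L(\fb_\tau)$. At $\fp$, each index is multiplied by $n(R)-2$, where $n(R)$ counts the classes of optimal embeddings of $R$ in the Eichler order of level $\fp$. We have $n(R)=1+\kappa(\fp)$ if $R$ is maximal and $n(R)=2$ otherwise \cite[\S II.3]{Vig}. So the integral at $\fp$ is $\kappa(\fp)-1$, and the formula follows.
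\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $H_k=H(K(\sqrt{-k}))$, and let $h_k$ be the class number of $\Q(\sqrt{-k})$. Factoring $L(s,\kappa)$ into two Dirichlet $L$-functions gives
\[ L(0,\kappa)=\tfrac12h_d,\quad h_{2d},\quad \tfrac13h_{3d},\quad h_{11d}\qquad\text{for }k=1,2,3,11. \]
We have $\kappa(\fp)=-1$ for $k=3,11$ and for $(d,k)=(35,1),(38,2)$. In the other cases tabulated below, $\kappa(\fp)=0$. Siegel's formula reads $\zeta_K(-1)=\frac1{60}\sum_{i\in\Z,\,i^2<d}\sigma(d-i^2)$, where $\sigma$ is the sum of divisors. We obtain the following values.
\[
\begin{array}{c|c|cccc|cccc}
d&\zeta_K(-1)&h_d&h_{2d}&h_{3d}&h_{11d}&H_1&H_2&H_3&H_{11}\\\hline
26&25/6&6&2&4&12&3&2&8/3&24\\
30&17/3&4&&2&&2&&4/3&\\
35&19/3&2&4&8&8&2&4&16/3&16\\
38&41/6&6&1&8&8&3&2&16/3&16\\
42&9&4&&4&&2&&8/3&
\end{array}
\]
In each field there is a single prime $\fq$ above $3$. Apply Proposition~\ref{trace} with $m=1$ and $\fa=\OO$. Then $\tau=0,\pm1$, and
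\[ \#\mathcal F=1+\tfrac12\zeta_K(-1)-\tfrac14(H_1+2wH_3). \]
Here $w=1$ if $3\nmid d$. Otherwise $\fb_{\pm1}=\fq$, and $w=5$ for $d=30$, while $w=3$ for $d=42$. For $d=30$ we get $\#\mathcal F=0$, contradicting Lemma~\ref{inF}. For the other four fields we get $\#\mathcal F=1$.

If $d=26,35,38$, then $\fq=3\OO$. Take $m=3$ and $\fa=\OO$. Then $\tau=0,\pm1,\pm2,\pm3$, and
\[ \pm a_\fq(\ff)=10-\tfrac14(3H_3+2H_{11}+2H_2)=-5,\ -4,\ -3 \]
respectively. None of these is congruent to $\pm2$, $\pm6$ or $\pm10$ modulo a prime $p\ge17$.

If $d=42$, take $m=1$ and $\fa=\fq$. Since $\fq^{-1}=\Z+\Z\sqrt{42}/3$ and $\sqrt{42}/3>2$, we have $\tau=0,\pm1$. Now $\fb_0=\fq$, which is inert in $K(\sqrt{-1})$, and $\fb_{\pm1}=\fq^2$, with $\fq$ split in $K(\sqrt{-3})$. Hence
\[ a_\fq(\ff)^2-3=a_{\fq^2}(\ff)=13+\tfrac92-\tfrac14(5H_1+2\cdot9H_3)=3. \]
So $a_\fq(\ff)^2=6$, which is not congruent to $0$ or $16$ modulo $p$. In each case we have contradicted Lemma~\ref{inF}.
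\end{proof}

\section*{Appendix}

The table gives the data for Lemma~\ref{levels}. An entry $d\,(\ell,u_0)$ means that $\fm$ is a prime of norm $\ell$. For the other entries, $\fm=\OO$.
\[
\begin{array}{l|c|c|c}
d&\dim V&\text{characters}&e\\\hline
73&0&\text{none}&1\\
29,\ 37,\ 53,\ 61&0&\text{none}&4\\
31,\ 43,\ 47,\ 59,\ 67,\ 69,\ 71,\ 77,\ 79,\ 83,\ 93&1&\eta&4\\
38,\ 46,\ 62,\ 94&1&\eta&8\\
26\,(5,13),\ 58\,(3,29),\ 65\,(7,5),\ 74\,(5,37),\ 82\,(3,41)&1&\lambda&1\\
85\,(3,5)&1&\lambda&4\\
35\,(5,5),\ 51\,(3,17),\ 87\,(3,29),\ 91\,(5,13)&2&\eta,\lambda&4\\
30\,(3,5),\ 42\,(3,21),\ 66\,(3,33)&2&\eta,\lambda&8
\end{array}
\]

\end{document}
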